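\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Two travelling pulses in a neural model]{A short proof of the existence of two travelling pulses in a neural model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Faye proved in 2013 that a neural field equation with slow synaptic depression, derived from a model of Kilpatrick and Bressloff, has a travelling pulse. S. P. Hastings then removed one of Faye's hypotheses, allowed a general firing rate, and found a second, slower pulse. We give a short proof of Hastings' two-pulse theorem under his hypotheses. The two speeds are the infimum and supremum of a single shooting set, and one argument shows that both orbits are homoclinic. No information about the fronts of the fast system is needed, and the only substantial result quoted is the unstable manifold theorem. The proof also bounds the slower speed from below by a multiple of the square root of the small parameter.
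\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the neural field model
\begin{equation}\label{model}
\begin{aligned}
u_t(x,t)&=-u(x,t)+\int_{-\infty}^{\infty}J(x-y)\,q(y,t)\,S(u(y,t))\,dy,\\
q_t(x,t)&=\varepsilon\bigl(1-q(x,t)-\beta q(x,t)S(u(x,t))\bigr),
\end{aligned}
\end{equation}
in which $J(x)=\frac b2e^{-b|x|}$ and $b,\beta,\varepsilon$ are positive. Here $u$ is a synaptic current and $q$ measures the available synaptic resources. The standard example of the firing rate $S$ is $1/(1+e^{\lambda(\kappa-u)})$. A travelling pulse is a non-constant solution which depends only on $x+ct$ and has the same limit at both ends.

Faye \cite{faye} obtained (\ref{model}) by simplifying a model of Kilpatrick and Bressloff \cite{kb}. Using geometric singular perturbation and blow-up, he constructed a pulse for small $\varepsilon$, and he also studied its stability. One of his hypotheses, on the speeds of certain waves of the fast system, has to be checked numerically. Hastings \cite{hastings} dispensed with it, and showed for a general class of $S$ that there are pulses at two different speeds. His proof adapts a shooting method developed for the FitzHugh--Nagumo equations \cite{hm}. It starts from a detailed study of the fast system, and then treats the two pulses by separate case analyses.

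We reprove that theorem here. We keep Hastings' plan of shooting along the unstable manifold, and his observation that a certain sign pattern persists in backward time. The savings come from two changes. First, we use variables in which most of the estimates follow from the fact that an average lies between the extreme values of the function averaged. Second, our shooting set is defined by the graph of $u$ alone, and the same set gives both pulses. Section \ref{discussion} compares the two proofs.

The model has several well-studied relatives. Ermentrout and McLeod \cite{em} established the existence and uniqueness of fronts when $q$ is constant, and Pinto and Ermentrout \cite{pe} added a linear feedback variable to obtain pulses. Existence theorems for nonlocal models with linear feedback have been proved by Faye and Scheel \cite{fs} and by Dyson \cite{dyson1,dyson2}. These do not treat (\ref{model}), for which we know of no proof of the two-pulse theorem other than that of \cite{hastings}.

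\section{Statement of results}

From now on $t$ denotes the travelling coordinate. If $f$ is bounded and continuous, then $J*f$ is the only bounded solution of $v''=b^2(v-f)$. So with $v=J*(qS(u))$, the bounded travelling waves of (\ref{model}) with speed $c>0$ are the bounded solutions of
\begin{equation}\label{ode}
u'=\frac{v-u}{c},\quad v'=w,\quad w'=b^2(v-qS(u)),\quad q'=\frac{\varepsilon}{c}\bigl(1-q-\beta qS(u)\bigr).
\end{equation}
Pulses correspond to homoclinic orbits. Our hypotheses are those of \cite{hastings}.

\begin{condition}\label{c1}
$S\in C^1(\mathbb R)$ is bounded and positive, and $S'\ge0$.
\end{condition}

\begin{condition}\label{c2}
The only critical points of $h(u)=u/S(u)$ are a local maximum and, to its right, a local minimum $u_{knee}$.
\end{condition}

\begin{condition}\label{c3}
There is a unique equilibrium $p_0=(u_0,u_0,0,q_0)$ of (\ref{ode}).
\end{condition}

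\begin{condition}\label{c4}
The equation $q_0S(u)=u$ has three roots, $u_0<u_m<u_+$.
\end{condition}

\begin{condition}\label{c5}
$F(u_+)>0$, where $F(u)=\int_{u_0}^u(q_0S(s)-s)\,ds$.
\end{condition}

These conditions are in force throughout. The main result is the following.

\begin{theorem}[Hastings]\label{main}
For every sufficiently small $\varepsilon>0$ there are two speeds $c^*>c_*>0$ at each of which (\ref{ode}) has a non-constant solution tending to $p_0$ as $t\to\pm\infty$.
\end{theorem}

The remaining statements require some notation. We may assume that $0<S<1$, after dividing $u,v,w$ by a large constant $A$ and replacing $S(u)$ and $\beta$ by $S(Au)/A$ and $A\beta$. Put $g(u)=1/(1+\beta S(u))$. The equation $g=h$ has only the root $u_0$, and $h(\infty)=\infty$, so
\begin{equation}\label{gh}
g(u_0)=h(u_0)=q_0,\qquad g<h\ \text{ on }(u_0,\infty).
\end{equation}
Each of the three intervals of monotonicity of $h$ has a root of $h=q_0$ in its interior. Hence $0<u_0<u_m<u_{knee}<u_+<1$, and $q_0S'<1$ at $u_0$ and $u_+$. Also, $F'=(q_0-h)S$ is positive on $(-\infty,u_0)\cup(u_m,u_+)$ and negative on $(u_0,u_m)\cup(u_+,\infty)$. We fix $a\in(u_m,u_{knee})$ such that $F<0$ on $(u_0,a]$.

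Now let $\delta=\varepsilon/c$ and $z=u-u''/b^2$. The invertible linear substitution $v=u+cu'$, $w=u'+cb^2(u-z)$ turns (\ref{ode}) into
\begin{equation}\label{sys}
u''=b^2(u-z),\qquad cz'=qS(u)-z,\qquad q'=\delta\bigl(1+\beta S(u)\bigr)\bigl(g(u)-q\bigr).
\end{equation}
This is the familiar passage from the voltage form of a neural field to its activity form \cite{erm}. In the coordinates $(u,u',z,q)$ the point $p_0$ is $(u_0,0,u_0,q_0)$. We treat $c>0$ and $\delta\ge0$ as independent parameters. Solutions exist for all $t$, since the vector field grows at most linearly. The following routine lemma is proved in the Appendix.

\begin{lemma}\label{branch}
For $c>0$ and $\delta\ge0$ there is a solution of (\ref{sys}) which tends to $p_0$ as $t\to-\infty$, has $u'>0$ on $(-\infty,0]$ and $u(0)=a$, and depends continuously on $(c,\delta)$, uniformly on compact intervals of $t$.
\end{lemma}

Unless we say otherwise, $u,z,q$ refer to this solution. Call a critical point $\tau$ of $u$ \emph{high} if $u(\tau)\ge u_0$. Our shooting set is
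\[
\Lambda=\{(c,\delta): u\text{ takes a negative value and has exactly one high critical point}\}.
\]
Theorem \ref{main} is a consequence of the next two results.

\begin{theorem}\label{criterion}
There are positive constants $\delta_0,k,\bar c$, depending only on $S,b,\beta$, with the following property. If $0<\varepsilon<k\delta_0^2$ and the set
\[
I_\varepsilon=\{c\ge\varepsilon/\delta_0:(c,\varepsilon/c)\in\Lambda\}
\]
is not empty, then $c_*=\inf I_\varepsilon$ and $c^*=\sup I_\varepsilon$ satisfy $\sqrt{k\varepsilon}\le c_*<c^*\le\bar c$, and (\ref{ode}) has an orbit homoclinic to $p_0$ at each of these speeds.
\end{theorem}

\begin{theorem}\label{nonempty}
Each sufficiently small $c_1>0$ belongs to $I_\varepsilon$ for all sufficiently small $\varepsilon>0$.
\end{theorem}

The limits of the two speeds take little extra work. By a \emph{front} we mean a heteroclinic solution of (\ref{sys}) with $\delta=0$, $q=q_0$ and $u'>0$, along which $u$ goes from $u_0$ to $u_+$.

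\begin{theorem}\label{limits}
There is a front for exactly one speed $c_0^*>0$. As $\varepsilon\to0$ we have $c^*\to c_0^*$, $c_*\to0$ and $\varepsilon/c_*\to0$.
\end{theorem}

\section{Proof of Theorem \ref{criterion}}

\subsection{The fast pulse}

Say that $y$ \emph{follows} $f$ if both are bounded near $-\infty$ and $y'=\alpha(t)(f-y)$ with $\inf\alpha>0$. Then
\[
y(t)=\int_{-\infty}^tf(s)\,\alpha(s)e^{-\int_s^t\alpha}\,ds
\]
is an average of earlier values of $f$. Moreover, the upper and lower limits of $y$ at $+\infty$ lie between those of $f$.

\begin{proposition}\label{basic}
Any solution of (\ref{sys}) which tends to $p_0$ as $t\to-\infty$ has the following properties.
\begin{enumerate}
\item[(a)] $0<q<1$, $0<z<1$ and $b(u-1)<u'<bu$. In particular, once $u$ is negative it stays negative and decreases.
\item[(b)] If $u'\ge0$ on $(-\infty,\tau]$, then on that interval
\[
g(u)\le q\le q_0,\qquad q'\le0,\qquad z\le q_0S(u),\qquad u'^2\ge-2b^2F(u).
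\]
\item[(c)] If $\delta\le1$ and $0\le u\le1$ on $(-\infty,\tau]$, then $|z'|\le N$ on that interval, where $N=1+\beta+b\max_{[0,1]}S'$.
\item[(d)] If $u$ has a finite limit at $+\infty$, the solution tends to an equilibrium.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{sys}), $q$ follows $g(u)$ (or equals $q_0$, if $\delta=0$), $z$ follows $qS(u)$, and $u-u'/b$ follows $z$. This gives (a) and the first three statements of (b). For the fourth, multiply $u''\ge-b^2F'(u)$ by $u'$ and integrate. Part (c) holds because $z'$ follows $q'S(u)+qS'(u)u'$, and $|u'|<b$ by (a). In (d), first $q$ and then $z$ converge. Since $u$ is bounded, $u=J*z$, and so $u'=J'*z\to0$.
\end{proof}

The next three lemmas restrict the ways in which a new high critical point can appear as the parameters vary. The first is a version of Hastings' backward invariance argument.

\begin{lemma}\label{signs}
The components of $P=(u',-u'',-z',q')$ are never all nonnegative, and never all nonpositive. Consequently, at a high critical point where $u''=0$ we have $q<h(u)$ and $u'''>0$.
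\end{lemma}

\begin{proof}
Differentiating (\ref{sys}) gives
\[
-P'=\begin{pmatrix}
0&1&0&0\\
b^2&0&b^2&0\\
qS'(u)/c&0&1/c&S(u)/c\\
\delta\beta qS'(u)&0&0&\delta(1+\beta S(u))
\end{pmatrix}P.
\]
All entries of the matrix are nonnegative. So if $P(\tau)\ge0$ or $P(\tau)\le0$, Picard iteration shows that the same holds for all $t\le\tau$. Then $u''\le0$ or $u'\le0$ on $(-\infty,\tau]$. Both are impossible, since $u'(-\infty)=0$ and $u'>0$ on $(-\infty,0]$.

At a high critical point with $u''=0$ we have $z=u$, so $cz'=(q-h(u))S(u)$. If $q\ge h(u)$, then $z'\ge0$, and $q'\le0$ by (\ref{gh}), whence $P\le0$. Therefore $q<h(u)$, and $u'''=-b^2z'>0$.
\end{proof}

We now define
\[
\bar c=\frac1{b\sqrt{-2F(a)}},\qquad K=\frac\beta b\int_{u_0}^a\frac{S(s)-S(u_0)}{\sqrt{-2F(s)}}\,ds.
\]
The integrand is bounded, because $F''(u_0)<0$. The constant $\delta_0$ is any number in $(0,1]$ which satisfies the inequalities (\ref{small1}), (\ref{small2}) and (\ref{small3}) below.

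Whenever $u\ge u_0$ and $q\le q_0$ we have $-q'\le\delta\beta(S(u)-S(u_0))\le\delta\beta$. We integrate this, using $u$ as the variable on $(-\infty,0]$ together with the lower bound for $u'$ in Proposition \ref{basic}(b). The result is
\begin{equation}\label{drift}
q_0-q(t)\le\delta(K+\beta t)\qquad\text{if }t\ge0\text{ and }u'\ge0\text{ on }(-\infty,t].
\end{equation}

\begin{lemma}\label{rise}
Let $c\le\bar c$ and $\delta\le\delta_0$. If $u'\ge0$ on $(-\infty,\tau]$ and $u'(\tau)=u''(\tau)=0$, then $u\to\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Here $\tau>0$, and by Lemma \ref{signs}, $q<h(u)$ and $u'''>0$ at $\tau$. We first show that $u(\tau)>u_{knee}$. Let $\gamma>0$ be the minimum of $F'$ on $[a,u_{knee}]$, put $T=2(\bar c+1/b)/\gamma$, and require that
\begin{equation}\label{small1}
\delta_0(K+\beta T)\le\gamma/2.
\end{equation}
Suppose that $u(\tau)\le u_{knee}$. On $[0,\min(\tau,T)]$ the function $y=cz-u'/b^2$ lies in $(-1/b,\bar c)$, and by (\ref{drift}),
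\[
y'=qS(u)-u=F'(u)-(q_0-q)S(u)\ge\gamma/2.
\]
This forces $\tau<T$. But then $qS(u)>u$ at $\tau$, contrary to $q<h(u)$.

Now $u''>0$ just after $\tau$. Suppose that $u''$ next vanishes at $s$. Up to that time $u$ is nondecreasing and $q$ is nonincreasing. Since $h$ increases beyond the knee, $q<h(u)$ still holds at $s$. As $z=u$ there, we get $z'(s)<0$ and $u'''(s)=b^2(u'(s)-z'(s))>0$, which is impossible. So $u''>0$ on $(\tau,\infty)$, and $u\to\infty$.
\end{proof}

\begin{lemma}\label{tail}
Let $c\le\bar c$ and $\delta\le\delta_0$. There is no $\tau$ at which $u=u_0$, $u'=0$ and $u''<0$.
\end{lemma}

\begin{proof}
At such a point $z>u_0$. If $q(\tau)\le q_0$, then $z'(\tau)<0$ and $q'(\tau)\ge0$, which Lemma \ref{signs} forbids. So $q(\tau)>q_0$, and we exclude this by a maximum principle. Put
\[
U=u_0-u,\quad Z=u_0-z,\quad Q=q_0-q,\quad D=q_0(S(u_0)-S(u)).
\]
Then (\ref{sys}) reads
\[
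U-U''/b^2=Z,\qquad cZ'+Z=D+S(u)Q,\qquad -Q'=\delta(1+\beta S(u))Q+\delta\beta D.
\]
As a function of $u<u_0$, the ratio $D/U$ is less than $1$, because $F'>0$ there. It tends to $q_0S'(u_0)<1$ as $u\to u_0$, and to $0$ as $u\to-\infty$. Hence there is a $\sigma\in(0,1)$ such that $D\le\sigma\max(U,0)$ for all $u$. Fix $\mu\in(0,b)$ so small that $\theta=(1-\bar c\mu)(1-\mu^2/b^2)>\sigma$, and require that
\begin{equation}\label{small2}
2(1+\beta)\delta_0\le\mu(\theta-\sigma).
\end{equation}

The function $e^{\mu t}U$ vanishes at $-\infty$ and at $\tau$, and is positive just before $\tau$. So it attains a maximum $m>0$ over $(-\infty,\tau]$ at some $t_0<\tau$. With $\phi=me^{-\mu t}$ we have $U\le\phi$ and $D\le\sigma\phi$ on this interval. Since $Q(\tau)<0$ and $\delta(1+\beta)\le\mu/2$, the equation for $Q$ gives, for $t\le\tau$,
\[
Q(t)\le\delta\beta\int_t^\tau e^{\mu(s-t)/2}\phi(s)\,ds\le\frac{2\delta\beta}{\mu}\phi(t)<(\theta-\sigma)\phi(t).
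\]
Thus $cZ'+Z<\theta\phi$, and integration from $-\infty$ gives
\[
Z<\frac{\theta\phi}{1-c\mu}\le(1-\mu^2/b^2)\phi.
\]
But at $t_0$ we have $U=\phi$ and $U''\le\mu^2\phi$, so that $Z\ge(1-\mu^2/b^2)\phi$. This is a contradiction.
\end{proof}

We turn to the shooting set.

\begin{lemma}\label{open}
$\Lambda$ is open in $\{c>0,\ \delta\ge0\}$. If $(c,\delta)\in\Lambda$, then $c<\bar c$, $u<1$, and there are $t_2>t_1>0$ such that $u(t_2)=u_0$ and
\[
u'>0\text{ on }(-\infty,t_1),\qquad u'<0\text{ on }(t_1,t_2],\qquad u<u_0\text{ on }(t_2,\infty).
\]
\end{lemma}

\begin{proof}
Let $(c,\delta)\in\Lambda$ and $u(t_3)<0$. Then $u$ and $u'$ are negative on $[t_3,\infty)$. So $u$ attains its maximum, necessarily at its one high critical point $t_1$. By Lemma \ref{signs}, $u''(t_1)<0$, and thus $u(t_1)<z(t_1)<1$. Let $t_2$ be the first time at which $u=u_0$. A failure of any of the displayed inequalities would give a second high critical point.

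The function $v=u+cu'$ also attains its maximum, and there $v\le qS(u)<1$ by (\ref{ode}). Hence $cu'(0)<1$. Since $u'(0)\ge1/\bar c$ by Proposition \ref{basic}(b), we get $c<\bar c$.

A small change of parameters preserves $u(t_3)<0$, so all high critical points still lie in $[0,t_3]$. Exactly one lies near $t_1$, because $u''(t_1)<0$. There are none in the rest of $[0,t_3]$, where $(u,u')$ was at a positive distance from the half line $\{u\ge u_0,\ u'=0\}$.
\end{proof}

\begin{lemma}\label{boundary}
Let $c>0$ and $0<\delta\le\delta_0$. If $(c,\delta)\in\overline\Lambda\setminus\Lambda$, then $0\le u\le1$ and the solution tends to $p_0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Pass to the limit in Lemma \ref{open}, along a sequence in $\Lambda$ for which the times $t_1$ converge in $[0,\infty]$. We find that $c\le\bar c$ and $u\le1$, and that for some $t_1\in[0,\infty]$,
\begin{equation}\label{hump}
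u'\ge0\text{ on }(-\infty,t_1),\qquad \max(u,u_0)\text{ is nonincreasing on }(t_1,\infty).
\end{equation}

Suppose that $u$ takes a negative value. Then $t_1$ is finite and is a high critical point. Since $(c,\delta)\notin\Lambda$, there is another one, $\tau$. If $\tau<t_1$, then $u''(\tau)=0$ by (\ref{hump}), and Lemma \ref{rise} contradicts $u\le1$. If $\tau>t_1$, then $u\le u(\tau)$ to the right of $\tau$, so $u''(\tau)<0$ by Lemma \ref{signs}. Thus $u<u(\tau)$ just to the left of $\tau$, which (\ref{hump}) allows only if $u(\tau)=u_0$. This contradicts Lemma \ref{tail}.

Hence $0\le u\le1$, and so $u=J*z$. By (\ref{hump}), either $u$ converges as $t\to\infty$ or $\limsup u\le u_0$. In the second case $\liminf q\ge g(u_0)=q_0$, and $\ell=\liminf u$ satisfies
\[
\ell\ge\liminf z\ge q_0S(\ell).
\]
That is, $F'(\ell)\le0$, and so $\ell\ge u_0$. Thus $u$ converges in both cases. Proposition \ref{basic}(d) and Condition \ref{c3} finish the proof.
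\end{proof}

Now let $\varepsilon$ be as in Theorem \ref{criterion}. By Lemma \ref{open}, $c^*=\sup I_\varepsilon$ is at most $\bar c$ and does not belong to $I_\varepsilon$. In particular $c^*>c_*$. Lemma \ref{boundary}, applied at $(c^*,\varepsilon/c^*)$, gives the fast pulse.

\subsection{The slow pulse}

To apply Lemma \ref{boundary} at $c_*$ as well, we need only show that $c_*$ is not the artificial endpoint $\varepsilon/\delta_0$. Multiplying the first equation of (\ref{sys}) by $u'$ gives
\begin{equation}\label{energy}
\frac{u'(\tau)^2}{2b^2}=\int_{-\infty}^\tau\bigl(u-qS(u)+cz'\bigr)u'\,dt.
\end{equation}
Over one excursion the fall in $q$ takes at least a multiple of $\delta$ from the right side, while the last term restores at most a multiple of $c$. This leads to the following bound.

\begin{lemma}\label{slow}
There is a $k>0$ such that $c\ge k\delta$ whenever $(c,\delta)\in\Lambda$ and $\delta\le\delta_0$.
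\end{lemma}

\begin{proof}
Take $t_1,t_2$ from Lemma \ref{open}. Each level $s\in(u_0,u(t_1))$ is crossed by $u$ once upward and once downward. Let $q_\uparrow(s)$ and $q_\downarrow(s)$ be the values of $q$ at these crossings, and let $\Delta(s)$ be the time between them. Since $\int_{-\infty}^{t_2}|u'|\,dt<2$, equation (\ref{energy}) with $\tau=t_2$ and Proposition \ref{basic}(c) give
\begin{equation}\label{loop}
\int_{u_0}^{u(t_1)}\bigl(q_\uparrow(s)-q_\downarrow(s)\bigr)S(s)\,ds\le2Nc.
\end{equation}
Between the crossings $u\ge s$, so $q'\le\delta(1+\beta S(s))(g(s)-q)$. Also $q_\uparrow(s)\ge g(s)$, by Proposition \ref{basic}(b). Therefore
\[
q_\uparrow(s)-q_\downarrow(s)\ge\bigl(q_\uparrow(s)-g(s)\bigr)\bigl(1-e^{-\delta\Delta(s)}\bigr)\ge0.
\]
The number $\eta=\frac12(q_0-g(u_m))$ is positive by (\ref{gh}). We require that
\begin{equation}\label{small3}
K\delta_0\le\eta.
\end{equation}
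For $u_m\le s\le a$ we then have $q_\uparrow(s)-g(s)\ge q(0)-g(u_m)\ge\eta$ by (\ref{drift}), and $\Delta(s)\ge(a-s)/b$ because $u'<b$. Finally $1-e^{-\delta x}\ge\delta(1-e^{-x})$ for $0\le\delta\le1$, by concavity. So (\ref{loop}) yields $c\ge k\delta$ with
\[
k=\frac{\eta}{2N}\int_{u_m}^a\bigl(1-e^{-(a-s)/b}\bigr)S(s)\,ds.\qedhere
\]
\end{proof}

Every $c\in I_\varepsilon$ thus satisfies $c^2\ge k\varepsilon$. Since $\varepsilon<k\delta_0^2$, we get $c_*\ge\sqrt{k\varepsilon}>\varepsilon/\delta_0$. As $\Lambda$ is open, $c_*\notin I_\varepsilon$, and Lemma \ref{boundary} gives the slow pulse. Theorem \ref{criterion} is proved.

\subsection{Proofs of Theorems \ref{main}, \ref{nonempty} and \ref{limits}}

We need one fact about the case $\delta=0$, in which $q\equiv q_0$.

\begin{lemma}\label{fast}
Let $\delta=0$. If $(c,0)\notin\Lambda$, then $u'>0$ on $\mathbb R$, and $u$ tends to $u_+$ or to $\infty$.
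\end{lemma}

\begin{proof}
Suppose that $u'$ has a first zero $t_1$. There $u''\le0$, so $u\le z\le q_0S(u)$, that is, $h(u)\le q_0$. Hence $a<u(t_1)\le u_+$, and $u''(t_1)<0$ by Lemma \ref{signs}. By (\ref{sys}),
\[
E=F(u)+\frac{u'^2+2cu'u''}{2b^2}\qquad\text{satisfies}\qquad E'=c\Bigl(u'^2+\frac{u''^2}{b^2}\Bigr),\quad E(-\infty)=0.
\]
So $F(u(t_1))=E(t_1)>0$. Since $F\le0$ on $(-\infty,u_m]$ and $F$ is strictly increasing on $[u_m,u_+]$, we have $F(s)<E(t_1)$ for every $s<u(t_1)$. But $E$ is nondecreasing, and equals $F(u)$ wherever $u'=0$. Therefore $u'$ cannot vanish again, nor can the solution tend to an equilibrium. By Proposition \ref{basic}(d), $u$ decreases to $-\infty$, and so $(c,0)\in\Lambda$, contrary to assumption.

Thus $u'>0$ on $\mathbb R$. By Proposition \ref{basic}(d), a finite limit of $u$ is a root of $q_0S(u)=u$ exceeding $a$, and so equals $u_+$.
\end{proof}

Suppose that $(c,0)\notin\Lambda$. In (\ref{energy}), let $\tau$ increase to the time, finite or infinite, at which $u=u_+$. With Proposition \ref{basic}(c) this gives $0\le-F(u_+)+Nc$. Hence $(c_1,0)\in\Lambda$ for every $c_1$ in the interval $(0,F(u_+)/N)$, which is nonempty by Condition \ref{c5}. Since $\Lambda$ is open, each such $c_1$ lies in $I_\varepsilon$ for small $\varepsilon$. This proves Theorem \ref{nonempty}, and with it Theorem \ref{main}.

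\begin{proof}[Proof of Theorem \ref{limits}]
Theorem \ref{nonempty} shows that $c_*\to0$ and that $c^*$ stays away from $0$. Also $\varepsilon/c_*\le\sqrt{\varepsilon/k}$. Let $c\in(0,\bar c]$ be a limit point of $c^*$ as $\varepsilon\to0$. By Lemmas \ref{branch} and \ref{boundary}, the solution with parameters $(c,0)$ has $0\le u\le1$. So $(c,0)\notin\Lambda$, and by Lemma \ref{fast} this solution is a front.

It remains to show that the speed of a front is unique. This goes back to \cite{em}, and we include a proof by the usual sliding method. Let $u_1,u_2$ be fronts with speeds $c_1<c_2$, so that $u_i+c_iu_i'=q_0J*S(u_i)$. As $u_1$ is translated, $\sup(u_2-u_1)$ varies continuously and takes every value $d\in(0,u_+-u_0)$. The supremum $d$ is attained at some $t_d$, where $u_1'=u_2'$. Since $u_1\ge u_2-d$, subtracting the two equations gives
\[
d+(c_2-c_1)u_2'(t_d)\le q_0\,J*\bigl(S(u_2)-S(u_2-d)\bigr)(t_d).
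\]
As $d\to0$ the right side is $O(d)$, so $u_2'(t_d)\to0$ and $|t_d|\to\infty$. Dividing by $d$ and using dominated convergence, we get $1\le q_0\max(S'(u_0),S'(u_+))$, which is false.
\end{proof}

\section{Discussion}\label{discussion}

\subsection{Comparison with the proof in \cite{hastings}}

We refer to the numbering in the arXiv version of that paper. Our Theorem \ref{main} is its Theorem 1. Our Theorem \ref{limits} recovers its statements about the speeds, with $\varepsilon/c_*\to0$ in place of boundedness.

Besides the shooting method, we have borrowed two arguments. Lemma \ref{signs} corresponds to Hastings' Lemma 10, and expresses the fact that the system is competitive in the sense of Hirsch \cite{hirsch}. The use of the monotonicity of $h$ beyond the knee, in the second half of the proof of Lemma \ref{rise}, comes from his Lemma 11.

Several parts of the earlier proof are no longer needed. There the front is constructed first, with the help of three auxiliary planar systems, and comparison theorems in $c$ and $\varepsilon$ carry the orbit past the knee. Here Lemma \ref{fast} and the estimate (\ref{drift}) suffice, and the front is a by-product. Since Lemma \ref{rise} holds uniformly as $c\to0$, the slow pulse requires no shooting sets of its own. Since $\Lambda$ does not mention $q$, there is no analysis of the zeros of $q'$.

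\subsection{The range of $\varepsilon$}

The constants in Theorem \ref{criterion} are obtained from $S,b,\beta$ without solving any differential equation. For a given $\varepsilon<k\delta_0^2$, the remaining hypothesis concerns a single orbit. Theorem 2 of \cite{hastings} is a different criterion of this kind. It has no explicit bound on $\varepsilon$, but has a further hypothesis on the fast system. We neither use nor reprove it.

Our bound on $\delta$ enters in Lemmas \ref{rise}, \ref{tail} and \ref{slow}. The maximum principle in Lemma \ref{tail} has no counterpart in \cite{hastings}, where an orbit is followed only until $q$ returns to $q_0$ or $u$ reaches $0$. With that stopping rule one must exclude a return of $(u,q)$ to $(u_0,q_0)$ with $u'>0$, and we did not see how to do this by sign arguments alone.

\appendix

\section{Proof of Lemma \ref{branch}}

We use the unstable manifold theorem in the following form; see \cite[Chapter IX]{hartman} and \cite[\S5]{hps}. Let a $C^1$ family of vector fields have a common equilibrium, at which the linearization has one simple positive eigenvalue and all other eigenvalues have real part at most $0$. Then the solutions which approach the equilibrium exponentially as $t\to-\infty$ fill a curve tangent to the corresponding eigenvector, and the local piece of this curve depends continuously on the parameters.

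For (\ref{sys}) at $p_0$, the eigenvalues $X$ with positive real part are the roots in that half plane of
\[
(1+cX)\Bigl(1-\frac{X^2}{b^2}\Bigr)=q_0S'(u_0)\,\frac{X+\delta}{X+\delta/q_0},
\]
where the last fraction is read as $1$ if $\delta=0$. For $\operatorname{Re}X\ge0$ the right side is analytic and has modulus less than $1$. The left side has modulus at least $1$ on the imaginary axis and on large semicircles, and its only zero in the right half plane is $b$. By Rouch\'e's theorem there is exactly one root $X$ with positive real part, counted with multiplicity, and so it is real. Its eigenvector has a nonzero $u$ component, since otherwise the linearized equations for $u$ and $q$ would make every component vanish.

Thus on one branch of the unstable curve $u>u_0$ near $t=-\infty$, and $u'/(u-u_0)\to X>0$. By Proposition \ref{basic}(b), whose proof does not use the present lemma, $u'^2\ge-2b^2F(u)$ for as long as $u$ increases. Since $F<0$ on $(u_0,a]$, the derivative $u'$ stays positive until $u$ reaches $a$, and this happens at a finite time and with $u'>0$. We take that time as $t=0$. The crossing is transversal, so the solution normalized in this way depends continuously on $(c,\delta)$. \qed

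\end{document}
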